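\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\zetaG}{\zeta_{\mathrm{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Denominators and Spectral Gaps for Thurston Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a postcritically finite rational map of degree $d\geq 2$, and let $\lambda$ be an eigenvalue of the derivative of Thurston's pullback map at the fixed point determined by $f$. For unicritical polynomials with periodic critical point, Buff, Epstein and Koch showed that $d\lambda$ is an algebraic unit and that $|\lambda|>1/(4d)$. We prove that $\lcm(1,\dots,d)\,\lambda$ is an algebraic integer for every $f$, and that no smaller constant has this property. The eigenvalues occurring in degree $d$ therefore have bounded height, and the nonzero ones stay away from $0$ on average over their Galois conjugates. We also show that the average cannot be dropped, even on a bounded subset of moduli space.
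\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC(z)$ be a rational map of degree $d\geq 2$, let $V_f$ be its set of critical values, and let $P_f=\bigcup_{n\geq 0}f^n(V_f)$. The map is postcritically finite (PCF) if $P_f$ is finite. Let $G_f$ be the monodromy group of $f$, that is, the Galois group of the normal closure of $\CC(z)/\CC(f)$. Throughout, we write
$$\ell_d=\lcm(1,2,\dots,d)\ ,\qquad N(f)=\gcd(\ell_d,\#G_f)\ .$$

We study the arithmetic and the size of the \emph{Thurston eigenvalues} of a PCF map $f$. These are the eigenvalues of the pushforward operator
$$f_*:\cQ(P_f)\to\cQ(P_f)\ ,$$
where $\cQ(A)$ is the space of quadratic differentials on $\PP^1$ whose poles are simple and lie in $A$. This operator is the transpose of the derivative of Thurston's pullback map on Teichm\"uller space at the fixed point given by $f$ (see \cite{DH}). Its eigenvalues lie in the closed unit disc, and in the open disc unless $f$ is a Latt\`es map.

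Buff, Epstein and Koch \cite{BEK} showed that the nonzero Thurston eigenvalues of a non-Latt\`es map are algebraic numbers and are never algebraic integers. When $f$ is a unicritical polynomial with periodic critical point, they proved two much stronger facts: $d\lambda$ is an algebraic unit, and there is a \emph{spectral gap} $|\lambda|>1/(4d)$. This leaves two problems for general maps. The first is to determine the denominators of the eigenvalues. As the dimension $\#P_f-3$ of $\cQ(P_f)$ is unbounded in each degree, it is not evident that they can be bounded in terms of $d$. The second is to decide when there is a gap. In \cite{BEK} Questions 3 and 4, it is asked how a gap is related to boundedness in moduli space and to the Lyapunov exponent $L(f)$ of the measure of maximal entropy.

Bennett and Krieger \cite{BK} recently treated one direction of these questions. They found a sequence of quadratic maps that diverges in moduli space, has $L(f)\to\infty$, and keeps a gap. In the other direction, they proved that boundedness implies a gap for the bitransitive centres on one curve of quadratic maps. On the arithmetic side, $p$-adic bounds are known for the \emph{multipliers} of PCF maps, by work of Benedetto, Ingram, Jones and Levy \cite{BIJL} and of Rivera-Letelier \cite{RL}. Multipliers describe the action of $f_*$ on differentials modulo $\cQ(P_f)$ (see \cite{BEK}), which is the complementary part of the spectrum.\\

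Our main result solves the first problem in every degree.

\begin{thm}\label{thm:main}
Let $f$ be a PCF rational map of degree $d\geq 2$, and let $\lambda$ be a Thurston eigenvalue of $f$. Then $N(f)\lambda$ is an algebraic integer, and hence so is $\ell_d\lambda$.

The constant $\ell_d$ is optimal: if $N$ is an integer such that $N\lambda$ is an algebraic integer for the Thurston eigenvalue of every hyperbolic PCF polynomial of degree $d$ with $\#P_f=4$, then $\ell_d$ divides $N$.
\end{thm}

A map with two critical points has cyclic monodromy, so $N(f)=d$. Thus the integrality of $d\lambda$ found in \cite{BEK} extends to all unicritical polynomials and all bicritical rational maps. It already fails for cubic polynomials; see Section~\ref{sect:sharp}. For quadratic rational maps, $2\lambda$ is an algebraic integer whose conjugates have modulus at most $2$. By Kronecker's theorem, every totally real Thurston eigenvalue in degree $2$ is therefore the cosine of a rational multiple of $\pi$.

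Let $h$ denote the absolute logarithmic Weil height. Theorem~\ref{thm:main} gives a height bound, and a spectral gap on average, with no hypothesis on the map.

\begin{cor}\label{cor:height}
Let $f$ and $\lambda$ be as in Theorem~\ref{thm:main}, and let $\lambda_1,\dots,\lambda_D$ be the Galois conjugates of $\lambda$ over $\QQ$.
\begin{enumerate}
\item We have $h(\lambda)\leq\log N(f)\leq \log\ell_d$. In particular, for given $d$ and $D$, only finitely many numbers of degree $D$ are Thurston eigenvalues of maps of degree $d$.
\item If $\lambda\neq0$, then $|\lambda_1\cdots\lambda_D|^{1/D}\geq 1/N(f)$. For $0<\epsilon<1$, the proportion of the $\lambda_i$ with $|\lambda_i|\leq\epsilon$ is at most $\log N(f)/\log(1/\epsilon)$.
\end{enumerate}
\end{cor}

The first inequality in (2) is an equality for the polynomials studied in \cite{BEK}. In (1), we have $\log\ell_d\sim d$ by the prime number theorem, and an example in Section~\ref{sect:heights} shows that linear growth in $d$ does occur.

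For individual eigenvalues, on the other hand, boundedness in moduli space does not give a gap.

\begin{thm}\label{thm:nogap}
There is a sequence of cubic rational maps $f_n$, converging to a cubic rational map, such that every critical point of $f_n$ is periodic and $f_n$ has a Thurston eigenvalue $\lambda_n\neq0$ with $\lambda_n\to0$.
\end{thm}

A map with the eigenvalue $0$ was found in \cite{BEKP}, so the point of Theorem~\ref{thm:nogap} is that the $\lambda_n$ are nonzero. Together with \cite{BK}, it shows that neither boundedness in moduli space nor a spectral gap implies the other. Since $L(f_n)\leq\log\sup f_n^\#$ is bounded, where $f_n^\#$ is the spherical derivative, it also rules out a lower bound $|\lambda|\geq c\,e^{-L(f)}$ for the nonzero eigenvalues. The reverse inequality for the smallest eigenvalue was ruled out in \cite{BK}. We do not decide whether all bounded families of quadratic maps have a gap.\\

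Theorem~\ref{thm:main} rests on a non-Archimedean counterpart of Thurston's contraction principle. Over a non-Archimedean field, the space $\cQ$ of all quadratic differentials with simple poles carries a natural supremum norm, and we compute the norm of $f_*$ exactly.

\begin{thm}\label{thm:norm}
Let $K$ be an algebraically closed field of characteristic $0$, complete with respect to a nontrivial non-Archimedean absolute value, and let $f\in K(z)$ be nonconstant. The operator norm of $f_*:\cQ\to\cQ$ satisfies
$$\|f_*\|=\sup_\zeta\frac1{\delta_f(\zeta)}\leq\frac1{|N(f)|}\ ,$$
where $\zeta$ runs over the type II points of the Berkovich projective line.
\end{thm}

Here $N(f)$ is defined as over $\CC$, and the distortion $\delta_f(\zeta)$ compares the size of $f'$ at $\zeta$ with the ratio of the diameters of $f(\zeta)$ and $\zeta$. The norm and the distortion are defined in Section~\ref{sect:norms}. Lower bounds for the distortion are known (see \cite{BIJL}, \cite{CTT}, \cite{Jac}, \cite{FRL}), and they have been used to bound multipliers and non-Archimedean Lyapunov exponents. Theorem~\ref{thm:norm} converts them into a bound on quadratic differentials that does not depend on the number or the position of the poles.

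\subsection{Outline}
Section~\ref{sect:BGN} fixes notation for pushforwards and for the Berkovich line. In Section~\ref{sect:estimates} we estimate residues and the distortion, and we prove Theorem~\ref{thm:norm}. In Section~\ref{sect:denominators} we apply it at every prime to obtain Theorem~\ref{thm:main} and Corollary~\ref{cor:height}. Section~\ref{sect:small}, which uses only Section~\ref{sect:push}, contains the proof of Theorem~\ref{thm:nogap}.

\section{Background and Notation}\label{sect:BGN}

\subsection{Pushforwards of Differentials}\label{sect:push}

Let $F$ be an algebraically closed field of characteristic $0$, and let $w=f(z)$ be a nonconstant rational function over $F$. For $k=1,2$ and $R\in F(z)$, the pushforward of $R\,dz^k$ is
$$f_*(R\,dz^k)=\Tr_{F(z)/F(w)}\left(\frac{R}{(f')^k}\right)dw^k\ .$$
It does not depend on the coordinates, it satisfies $(f\circ g)_*=f_*g_*$, and it is compatible with isomorphisms of the ground field. For a quadratic differential $q$ and $H\in F(w)$, the definition gives
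\begin{equation}\label{eq:projection}
f_*\left((H\circ f)\,\frac{q}{df}\right)=H\,\frac{f_*q}{dw}\ .
\end{equation}
For a $1$-form $\theta$ and $y\in\PP^1(F)$ we have (\cite{Ser} Chapter II)
\begin{equation}\label{eq:restrace}
\Res_yf_*\theta=\sum_{f(x)=y}\Res_x\theta\ .
\end{equation}

Let $\cQ$ be the space of rational quadratic differentials with at most simple poles, and let $\cQ(A)$ be the subspace of those with poles in $A$. We have $\cQ(A)=0$ when $\#A\leq3$, so an element of $\cQ$ is determined by its polar parts outside any three given points. In particular, $\cQ$ is spanned by the differentials
$$q_t=\frac{dz^2}{z(z-1)(z-t)}\ ,\qquad t\in F\setminus\{0,1\}\ .$$
The pushforward maps $\cQ(A)$ into $\cQ(f(A)\cup V_f)$; see \cite{BEK} Section 3. By (\ref{eq:projection}) and (\ref{eq:restrace}), for $q\in\cQ$ and $y\in F$,
\begin{equation}\label{eq:coefficient}
\text{the coefficient of }\frac{dw^2}{w-y}\text{ in }f_*q\text{ is }\sum_{f(x)=y}\Res_x\frac{q}{df}\ .
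\end{equation}

Over $\CC$, the triangle inequality gives $\int|f_*q|\leq\int|q|$, so every Thurston eigenvalue has $|\lambda|\leq1$. An automorphism of $\CC$ takes $f$ to a PCF map and $\lambda$ to one of its Thurston eigenvalues. Hence all Galois conjugates of $\lambda$ have modulus at most $1$.

\subsection{The Berkovich Projective Line}\label{sect:Berk}

Let $K$ be as in Theorem~\ref{thm:norm}, with residue field $\tilde K$. We need only the type II points of the Berkovich line, for which we refer to \cite{BR} Chapters 2 and 9. The type II point $\zeta=\zeta_{a,r}$, with $a\in K$ and $r\in|K^\times|$, is the absolute value $[\cdot]_\zeta$ on $K(z)$ determined by
$$\Big[\sum c_n(z-a)^n\Big]_\zeta=\max_n|c_n|r^n\ .$$
Its diameter is $\diam(\zeta)=r$, and the Gauss point is $\zetaG=\zeta_{0,1}$. A nonconstant $f\in K(z)$ acts on type II points by $[H]_{f(\zeta)}=[H\circ f]_\zeta$, and the action of $\PGL_2(K)$ is transitive.

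An \emph{open disc} with boundary $\gamma(\zetaG)$ is a set $\gamma(\{|z|<1\})\subseteq\PP^1(K)$, where $\gamma\in\PGL_2(K)$. Its complement is a \emph{closed disc} with the same boundary. The open discs with boundary $\zetaG$ are the residue classes, that is, the fibres of $\PP^1(K)\to\PP^1(\tilde K)$. We will use the following standard facts.

\begin{itemize}
\item[(B1)] If $[R]_{\zetaG}=1$, then $R$ has a reduction $\tilde R\in\tilde K(z)^\times$. The number of zeros minus the number of poles of $R$ in a residue class is the order of $\tilde R$ at the corresponding point.
\item[(B2)] If $f(\zetaG)=\zetaG$, then $\tilde f$ is nonconstant, and its degree is the local degree $m_f(\zetaG)$. The local degree $m_f(\zeta)$ at any other type II point is defined by changing coordinates in the source and the target. It is the residue degree of $[\cdot]_\zeta$ in the extension $K(z)/K(f)$, and $1\leq m_f(\zeta)\leq\deg f$.
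\item[(B3)] Let $D$ be an open disc with boundary $\xi$. Then $f^{-1}(D)$ is a finite disjoint union of sets, each of which is the complement of finitely many disjoint closed discs. The boundaries of these closed discs are type II points of $f^{-1}(\xi)$. (See \cite{BR} Section 9.1.)
\end{itemize}

\subsection{Norms of Differentials}\label{sect:norms}

For a type II point $\zeta$, put
$$\|R\,dz^k\|_\zeta=[R]_\zeta\,\diam(\zeta)^k\ .$$
This is Temkin's K\"ahler seminorm (\cite{Tem}, \cite{CTT}), and it is multiplicative on products and quotients of differentials. It is independent of the coordinate, because every $\gamma\in\PGL_2(K)$ satisfies
$$[\gamma']_\zeta\diam(\zeta)=\diam(\gamma(\zeta))\ .$$
This is clear for affine maps. For $\gamma(z)=1/z$, the image of $\zeta_{a,r}$ is $\zeta_{1/a,\,r/|a|^2}$ if $|a|>r$ and $\zeta_{0,1/r}$ otherwise, while $[\gamma']_\zeta$ is $|a|^{-2}$ or $r^{-2}$ respectively.

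For $q\in\cQ$, define $\|q\|=\sup_\zeta\|q\|_\zeta$. At any $\zeta$, each of $[z]_\zeta$, $[z-1]_\zeta$ and $[z-t]_\zeta$ is at least $\diam(\zeta)$, and one of the first two is at least $1$. Therefore
\begin{equation}\label{eq:qt}
\|q_t\|\leq1\ .
\end{equation}
Since the $q_t$ span $\cQ$, it follows that $\|\cdot\|$ is a finite norm on $\cQ$. The group $\PGL_2(K)$ acts on $\cQ$ by isometries.

The \emph{distortion} of a nonconstant map $w=f(z)$ at $\zeta$ is
$$\delta_f(\zeta)=\frac{[f']_\zeta\diam(\zeta)}{\diam(f(\zeta))}=\frac{\|df\|_\zeta}{\|dw\|_{f(\zeta)}}\ .$$
It is the different function of \cite{CTT}. It is unaffected by independent changes of coordinates in the source and the target.

\section{Properties and Estimates on $f_*$}\label{sect:estimates}

In this section $K$ is as in Theorem~\ref{thm:norm}, and $f\in K(z)$ has degree $d\geq1$.

\subsection{Residues}
For a rational $1$-form $\theta$ and $U\subseteq\PP^1(K)$, write $\Res_U\theta=\sum_{x\in U}\Res_x\theta$. All of our estimates come from the following form of Cauchy's inequality.

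\begin{lemma}\label{lem:cauchy}
Let $D$ be an open disc with boundary $\xi$, and let $\theta$ be a rational $1$-form. Then
$$|\Res_D\theta|\leq\|\theta\|_\xi\qquad\text{and}\qquad|\Res_{f^{-1}(D)}\theta|\leq\max_{f(\zeta)=\xi}\|\theta\|_\zeta\ .$$
\end{lemma}

\begin{proof}
For the first inequality we may take $D=\{|z|<1\}$ and $\theta=R\,dz$. Choose $r_0<1$ so that $R$ has no pole with $r_0<|z|<1$, and let $\sum c_nz^n$ be the Laurent series of $R$ on this annulus. Expanding the partial fractions of $R$ shows that $c_{-1}=\Res_D\theta$. For $r\in|K^\times|$ with $r_0<r<1$ we have $|c_{-1}|\leq r\,[R]_{\zeta_{0,r}}$, and the right side tends to $[R]_{\zetaG}$ as $r\to1$.

For the second inequality, let $U=\PP^1(K)\setminus(E_1\sqcup\dots\sqcup E_s)$ be one of the sets in (B3). The residue theorem gives
$$\Res_U\theta=-\sum_i\Res_{E_i}\theta=\sum_i\Res_{\PP^1(K)\setminus E_i}\theta\ .$$
Each $\PP^1(K)\setminus E_i$ is an open disc with boundary in $f^{-1}(\xi)$. Apply the first inequality to these discs, and sum over the sets $U$.
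\end{proof}

\subsection{Distortion}
The inequality $\delta_f\geq|\ell_d|$ appears in \cite{Jac} Section 4.1, where it is deduced from \cite{BIJL} Lemma 3.3. For bounds in terms of the local degree, see \cite{CTT} and \cite{FRL} Proposition 3.4. We include a proof of the version we need, which takes the monodromy group into account.

\begin{lemma}\label{lem:distortion}
For every type II point $\zeta$, we have $\delta_f(\zeta)\geq|m_f(\zeta)|\geq|N(f)|$.
\end{lemma}

\begin{proof}
Write $m=m_f(\zeta)$, and choose coordinates with $\zeta=f(\zeta)=\zetaG$. Then $[f]_{\zetaG}=1$ and $\delta_f(\zeta)=\|df/f\|_{\zetaG}$. The orders of the zeros of $\tilde f$ on $\PP^1(\tilde K)$ add up to $m$. By the ultrametric inequality, one of these orders, say $e$, has $|e|\geq|m|$. If $D$ is the corresponding residue class, then $\Res_D(df/f)=e$ by (B1). Lemma~\ref{lem:cauchy} now gives $\delta_f(\zeta)\geq|e|\geq|m|$.

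It remains to show that $m$ divides $N(f)$. It divides $\ell_d$ because $m\leq d$. Let $M$ be the normal closure of $K(z)/K(f)$, and extend $[\cdot]_\zeta$ to $M$. By (B2), $m$ divides the residue degree of $M/K(f)$. In a finite Galois extension of valued fields, the residue degree divides the degree (\cite{EP} Section 3.3). Hence $m$ divides $\#G_f$.
\end{proof}

\subsection{The Norm of $f_*$}
The definition of $f_*q$ involves $(f')^{-2}$, so a direct estimate loses two factors of the distortion. Only one is really lost, in keeping with the classical relation between the trace and the different. This saving is what produces the optimal constant in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:local}
For every rational quadratic differential $q$ and every type II point $\xi$,
$$\|f_*q\|_\xi\leq\max_{f(\zeta)=\xi}\frac{\|q\|_\zeta}{\delta_f(\zeta)}\ .$$
\end{prop}

\begin{proof}
Choose the coordinate $w$ in the target so that $\xi=\zetaG$, and write $f_*q=H\,dw^2$. We may assume that $H\neq0$. Consider the $1$-form
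$$\theta=\frac1{f\cdot(H\circ f)}\cdot\frac{q}{df}\ .$$
By (\ref{eq:projection}), we have $f_*\theta=dw/w$. Taking $D=\{|w|<1\}$, we obtain $\Res_{f^{-1}(D)}\theta=1$ from (\ref{eq:restrace}). By Lemma~\ref{lem:cauchy}, there is a point $\zeta$ with $f(\zeta)=\zetaG$ and $\|\theta\|_\zeta\geq1$. At this point,
$$[f]_\zeta=1\ ,\qquad[H\circ f]_\zeta=[H]_{\zetaG}=\|f_*q\|_\xi\ ,\qquad\|df\|_\zeta=\delta_f(\zeta)\ .$$
Thus $\|\theta\|_\zeta\geq1$ says that $\|f_*q\|_\xi\leq\|q\|_\zeta/\delta_f(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Proposition~\ref{prop:local} and Lemma~\ref{lem:distortion} give $\|f_*\|\leq\sup_\zeta\delta_f(\zeta)^{-1}\leq|N(f)|^{-1}$.

For the opposite inequality, fix $\zeta$ and choose coordinates with $\zeta=f(\zeta)=\zetaG$. This does not change $\|f_*\|$, and it makes $\delta_f(\zeta)=[f']_{\zetaG}$. The field $\tilde K$ is infinite and $\tilde f$ is nonconstant. By avoiding finitely many residue classes, we can therefore find $t\in K$ such that
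$$|t|=|t-1|=|f(t)|=1\ ,\qquad|f'(t)|=\delta_f(\zeta)\ ,$$
and such that the residue class $D$ of $f(t)$ does not meet $V_f\cup f(\{0,1,\infty\})$. The only possible pole of $f_*q_t$ in $D$ is then $f(t)$, and (\ref{eq:coefficient}) gives
$$\Res_D\frac{f_*q_t}{dw}=\frac1{t(t-1)f'(t)}\ .$$
Hence $\|f_*q_t\|_{\zetaG}\geq\delta_f(\zeta)^{-1}$ by Lemma~\ref{lem:cauchy}. In view of (\ref{eq:qt}), this proves that $\|f_*\|\geq\delta_f(\zeta)^{-1}$.
\end{proof}

\section{Denominators of Thurston Eigenvalues}\label{sect:denominators}

\subsection{Integrality}
The first assertion of Theorem~\ref{thm:main} is a special case of the next statement, which also covers maps with additional marked points.

\begin{prop}\label{prop:integral}
Let $f\in\CC(z)$ be nonconstant, and suppose that $f_*q=\lambda q$ for some nonzero $q\in\cQ$. Then $N(f)\lambda$ is an algebraic integer.
\end{prop}

\begin{proof}
Let $p$ be a prime, and let $\iota:\CC\to\CC_p$ be a field isomorphism. Applying $\iota$ to coefficients, we obtain a map $f^\iota$ with $N(f^\iota)=N(f)$ and a nonzero differential $q^\iota$ with simple poles, satisfying $f^\iota_*q^\iota=\iota(\lambda)q^\iota$. Since $0<\|q^\iota\|<\infty$, Theorem~\ref{thm:norm} gives
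\begin{equation}\label{eq:padic}
|\iota(N(f)\lambda)|_p\leq1\ .
\end{equation}
If $\lambda$ were transcendental, we could choose $\iota$ so that $\iota(\lambda)$ is any given transcendental element of $\CC_p$, contradicting (\ref{eq:padic}). So $\lambda$ is algebraic. Every embedding $\QQ(\lambda)\to\CC_p$ extends to an isomorphism $\iota$, so (\ref{eq:padic}) says that $N(f)\lambda$ is integral at every finite place.
\end{proof}

Operator norms are submultiplicative. For a composition $f=f_1\circ\dots\circ f_r$, the same proof therefore shows that $N(f_1)\cdots N(f_r)\lambda$ is an algebraic integer. For instance, $d\lambda$ is an algebraic integer whenever $f$ is a composition of bicritical maps.

\subsection{Sharpness}\label{sect:sharp}
Our examples have four postcritical points, and their eigenvalues are computed by the following lemma.

\begin{lemma}\label{lem:four}
Suppose that $P_f=\{0,1,x,\infty\}$ has four points, that $0\notin V_f$, and that $f^{-1}(0)\cap P_f=\{x\}$. Then the Thurston eigenvalue of $f$ is
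$$\lambda=\frac1{(x-1)f'(x)}\ .$$
\end{lemma}

\begin{proof}
The space $\cQ(P_f)$ is spanned by $q_x$. Comparing the poles at $0$ in $f_*q_x=\lambda q_x$ by means of (\ref{eq:coefficient}), we find $1/(x(x-1)f'(x))=\lambda/x$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $p\leq d$ be a prime, and let $p^k$ be the largest power of $p$ not exceeding $d$. There is a hyperbolic PCF polynomial of degree $d$ with $\#P_f=4$ whose Thurston eigenvalue has valuation at most $-k$ at some place above $p$.
\end{prop}

\begin{proof}
Fix an extension $v$ of the $p$-adic valuation to $\overline{\QQ}\subseteq\CC$, with $v(p)=1$. Put $\alpha=p^k$ and $\beta=d-\alpha$.

Suppose first that $\beta=0$. Let $x$ be a root of $x^{d+1}-x^d+1$, and let $f(z)=1-(z/x)^d$. The critical point $0$ has the orbit $0\mapsto1\mapsto x\mapsto0$. Since $f'(x)=-d/x$ and $1-x=x^{-d}$, Lemma~\ref{lem:four} gives $\lambda=x^{d+1}/d$. As $x$ is a unit, $v(\lambda)=-k$.

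Now suppose that $\beta\geq1$. Let $B(z)=z^\alpha(1-z)^\beta$ and $c=\alpha/d$. The finite critical points of $B$ are $0$, $c$, and, if $\beta\geq2$, also $1$. Let $x$ be a solution of
\begin{equation}\label{eq:xequation}
x^{\alpha-1}(1-x)^{\beta+1}+B(c)=0\ ,
\end{equation}
so that $x\neq0,1$, and put
$$f(z)=x\left(1-\frac{B(z)}{B(x)}\right)\ .$$
Then $f(0)=f(1)=x$ and $f(x)=0$, while (\ref{eq:xequation}) is equivalent to $f(c)=1$. Every finite critical point thus lands in the superattracting cycle $\{0,x\}$. We have $V_f=\{1,x,\infty\}$ and $P_f=\{0,1,x,\infty\}$. Since $f'(x)=(\alpha-dx)/(x-1)$, Lemma~\ref{lem:four} gives
$$\lambda=\frac1{\alpha-dx}\ .$$

Let $j=v(d)$, so that $j\leq k$. We claim that $v(\beta)=j$. This is clear if $j<k$. If $j=k$, then $d=s\alpha$ with $2\leq s<p$, and $\beta=(s-1)\alpha$. Consequently
$$v(B(c))=v\left(\frac{\alpha^\alpha\beta^\beta}{d^d}\right)=\alpha k+\beta j-dj=\alpha(k-j)\geq0\ .$$
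The Newton polygon of (\ref{eq:xequation}) then provides a root with $v(x)=\alpha(k-j)/(\alpha-1)\geq k-j$. For this root $v(dx)\geq k$, and so $v(\lambda)\leq-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrality is Proposition~\ref{prop:integral}. If $N$ is as in the second assertion, then Proposition~\ref{prop:sharp} shows that $N$ is divisible by every prime power $p^k\leq d$. Hence $\ell_d$ divides $N$.
\end{proof}

\noindent\emph{Example:} Take $d=3$ and $p=2$. Equation (\ref{eq:xequation}) becomes $27x(1-x)^2+4=0$, and the eigenvalue $\lambda=1/(2-3x)$ has minimal polynomial $6\lambda^3+3\lambda^2-1$. Neither $2\lambda$ nor $3\lambda$ is an algebraic integer. The number $6\lambda$ is a root of $T^3+3T^2-36$, so it is an algebraic integer but not a unit.

\subsection{Heights}\label{sect:heights}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Write $N=N(f)$. We saw in Section~\ref{sect:push} that $|\lambda_i|\leq1$ for all $i$, so the Archimedean places contribute nothing to $h(\lambda)$. At a finite place $v$, Theorem~\ref{thm:main} gives $\max(1,|\lambda|_v)\leq|N|_v^{-1}$. Summing over $v$ gives $h(\lambda)\leq\log N$, and the finiteness statement follows from Northcott's theorem.

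If $\lambda\neq0$, then $N^D\lambda_1\cdots\lambda_D$ is a nonzero rational integer, so $|\lambda_1\cdots\lambda_D|\geq N^{-D}$. If $s$ of the conjugates have modulus at most $\epsilon$, this forces $\epsilon^s\geq N^{-D}$, which is the last assertion.
\end{proof}

\noindent\emph{Example:} Let $d=2n+1\geq3$, and put
$$B(z)=d\binom{2n}{n}\int_0^zt^n(1-t)^n\,dt\ ,\qquad f=\frac{B-1/2}{B-1}\ .$$
The polynomial $B$ fixes its critical points $0$, $1$ and $\infty$, and by symmetry it fixes $1/2$. Hence $f$ exchanges $0$ with $1/2$ and $1$ with $\infty$, and $V_f=\{1/2,1,\infty\}$. Lemma~\ref{lem:four} gives
$$\lambda=\frac1{B'(1/2)}=\frac{4^n}{d\binom{2n}n}\ .$$
We have $d\binom{2n}n\geq4^n$, and the power of $2$ dividing $\binom{2n}n$ is at most $2n$. Thus $h(\lambda)\geq(d-1)\log2-\log d$, so the height bound in Corollary~\ref{cor:height} has the correct order of growth.

\section{Small Eigenvalues in Bounded Families}\label{sect:small}

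We now work over $\CC$ and prove Theorem~\ref{thm:nogap}. We expand the characteristic polynomial along a critical cycle, as is done for other families in \cite{BEK} and \cite{BK}. We then approach a parameter at which its constant term vanishes and its linear term does not.

\subsection{A Family of Cubic Maps}\label{sect:family}
For $a$ near $a_*=\sqrt{-3}$, let
$$f_a(z)=\frac{z(z^2+a)}{az^2+1}\ ,\qquad f_a'(z)=\frac{az^4+(3-a^2)z^2+a}{(az^2+1)^2}\ .$$
This cubic map commutes with the group $\Gamma=\{z\mapsto\pm z^{\pm1}\}$, whose quotient map is $\pi(z)=z^2+z^{-2}$. The map $\pi$ has local degree $2$ at every point above $S=\{2,-2,\infty\}$, and it is unramified elsewhere. The critical set of $f_a$ is $\pi^{-1}(u)$, where
$$u=u(a)=a-\frac3a\ .$$

Put $c_\pm=\pm(a^2-1)-2a$. A direct calculation shows that $\pi\circ f_a=g_a\circ\pi$, where
\begin{equation}\label{eq:g}
g_a(w)\mp2=\frac{(w\mp2)(w-c_\pm)^2}{(aw+1+a^2)^2}\ ,\qquad g_a'(w)=\frac{a(w-u)(w-c_+)(w-c_-)}{(aw+1+a^2)^3}\ .
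\end{equation}
We record the identities
\begin{equation}\label{eq:identities}
u\mp2=\frac{(a\mp3)(a\pm1)}a\ ,\qquad u-c_\pm=\mp\frac{(a\mp3)(a^2-1)}a\ ,\qquad au+1+a^2=2(a^2-1)\ .
\end{equation}
The map $g_a$ fixes each point of $S$, and it sends its critical points other than $u$ into $S$. The critical point $u$ is simple, and its image is
$$v=v(a)=\frac{a^4+18a^2-27}{4a^3}\ .$$
At $a=a_*$, these formulas give
\begin{equation}\label{eq:special}
u=2a_*\ ,\qquad v=-2a_*\ ,\qquad g_{a_*}(v)=v\ ,\qquad g_{a_*}'(v)=-3\ .
\end{equation}

Fix a small closed disc $\Omega$ centred at $a_*$, on which $a^2+3$ vanishes only at $a_*$, and on which $u$ and $v$ are distinct and lie outside $S$. For $a\in\Omega$, the point $u$ is not a critical value of $g_a$. It therefore has three distinct preimages, none of which is critical or lies in $S$.

\begin{lemma}\label{lem:centres}
There are parameters $a\neq a_*$, arbitrarily close to $a_*$, for which $u$ is periodic under $g_a$.
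\end{lemma}

\begin{proof}
This is the usual application of Montel's theorem. Let $y(a)$ be the holomorphic continuation of the repelling fixed point in (\ref{eq:special}). The identity $g_a(v)=v$ does not hold for all $a$, since $v\sim a/4$ and $g_a(v)\sim4a/25$ as $a\to\infty$. So $v(a)-y(a)=b(a-a_*)^s+\cdots$ with $b\neq0$ and $s\geq1$, and hence
$$g_a^n(v(a))-y(a)=(-3)^nb\,(a-a_*)^s+\cdots\ .$$
The functions $a\mapsto g_a^n(v(a))$ all have the same finite value at $a_*$, and their $s$-th derivatives there tend to infinity. They are therefore not normal on any neighbourhood of $a_*$.

The three preimages of $u$ are holomorphic functions of $a$ with disjoint graphs. By Montel's theorem, every neighbourhood of $a_*$ contains a parameter for which some $g_a^n(v)$ is one of these preimages. For this parameter $u$ is periodic, and it differs from $a_*$ by (\ref{eq:special}).
\end{proof}

\subsection{The Characteristic Polynomial}
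Fix $a\in\Omega$ for which $u$ is periodic under $g=g_a$, of exact period $n\geq2$. Label its cycle $C$ backwards:
$$x_0=u\ ,\qquad g(x_j)=x_{j-1}\quad(1\leq j\leq n-1)\ ,\qquad x_{n-1}=v\ .$$
The cycle avoids $S$, and $u$ is its only critical point. Define
$$\rho(x)=\frac{x^2-4}{(u^2-4)(u-x)g''(u)}\ ,\qquad\rho_0=\frac{4a^2(a^2+3)}{(a^2-9)^2}\ .$$

\begin{prop}\label{prop:charpoly}
Every critical point of $f_a$ is periodic, and every root of
$$\Phi(\lambda)=\rho_0+\sum_{j=1}^{n-1}\rho(x_j)\,(g^j)'(x_j)\,\lambda^j-(g^{n-1})'(v)\,\lambda^n$$
is a Thurston eigenvalue of $f_a$.
\end{prop}

\begin{proof}
The differentials
$$\omega_j=\frac{x_j^2-4}{(w^2-4)(w-x_j)}\,dw^2\ ,\qquad0\leq j\leq n-1\ ,$$
form a basis of the $g_*$-invariant space $\cQ(S\cup C)$. The coordinates of an element in this basis are the coefficients of its poles at the points of $C$. For $j\geq1$, formula (\ref{eq:coefficient}) gives
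$$g_*\omega_j=\frac1{g'(x_j)}\,\omega_{j-1}+\rho(x_j)\,\omega_{n-1}\ ,$$
where the two terms come from the pole $x_j$ and the critical point $u$. It also gives $g_*\omega_0=\Res_u(\omega_0/dg)\,\omega_{n-1}$. By (\ref{eq:g}), we have $\omega_0/dg=H(w)(w-u)^{-2}dw$ with
$$H(w)=\frac{(u^2-4)(aw+1+a^2)^3}{a(w^2-4)(w-c_+)(w-c_-)}\ .$$
Using (\ref{eq:identities}), we find
$$H(u)=-\frac{8a(a^2-1)}{a^2-9}\ ,\qquad\frac{H'(u)}{H(u)}=\frac a{a^2-1}\left(\frac32-\frac{a-2}{a-3}-\frac{a+2}{a+3}\right)=-\frac{a(a^2+3)}{2(a^2-1)(a^2-9)}\ .$$
Thus $\Res_u(\omega_0/dg)=H'(u)=\rho_0$.

Now let $\omega=\sum_{j=0}^{n-1}\lambda^j(g^j)'(x_j)\,\omega_j$, which is nonzero because the coefficient of $\omega_0$ is $1$. The formulas above and the chain rule give
$$g_*\omega-\lambda\omega=\Phi(\lambda)\,\omega_{n-1}\ .$$
So every root of $\Phi$ is an eigenvalue of $g_*$ on $\cQ(S\cup C)$.

It remains to pass from $g$ to $f=f_a$. Each fibre of $\pi$ over $C$ is a $\Gamma$-orbit of four points. Since $f$ commutes with $\Gamma$, it maps the fibre over $x$ bijectively to the fibre over $g(x)$. Hence $f$ permutes $\pi^{-1}(C)$. It follows that its critical points are periodic and that $P_f=\pi^{-1}(C)$.

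The pushforward $\pi_*$ maps $\cQ(P_f)$ to $\cQ(S\cup C)$. Because $\pi$ has local degree $2$ above $S$, the pullback $\pi^*$ maps $\cQ(S\cup C)$ into $\cQ(P_f)$. As $\pi_*\pi^*=4$, the map $\pi_*:\cQ(P_f)\to\cQ(S\cup C)$ is surjective. Since $\pi_*f_*=g_*\pi_*$, every eigenvalue of $g_*$ on $\cQ(S\cup C)$ is an eigenvalue of $f_*$ on $\cQ(P_f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nogap}}
Write $\Phi(\lambda)=\sum_j\Phi_j\lambda^j$. The last step is to bound these coefficients independently of the period.

\begin{lemma}\label{lem:coefficients}
There are constants $c,M>0$ and $\Lambda\geq1$, depending only on $\Omega$, such that $|\Phi_1|\geq c$ and $|\Phi_j|\leq M\Lambda^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We have $\Phi_1=\rho(x_1)g'(x_1)$, where $x_1$ is one of the three preimages of $u$. For every $a\in\Omega$, these preimages are noncritical and lie outside $S$. So $\rho\,g'$ is finite and nonzero at each of them, and the lower bound follows from the compactness of $\Omega$.

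Let $g^\#(x)=|g'(x)|(1+|x|^2)/(1+|g(x)|^2)$ be the spherical derivative. Since $g'(u)=0$, compactness also gives constants $\Lambda\geq1$ and $M_0$ such that, for all $a\in\Omega$ and $x\in\CC\setminus\{u\}$,
$$g^\#(x)\leq\Lambda\min(1,|x-u|)\ ,\qquad|\rho(x)|\leq M_0\,\frac{1+|x|^2}{|x-u|}\ .$$
For $1\leq j\leq n-1$, the chain rule then yields
$$|(g^j)'(x_j)|=\frac{1+|u|^2}{1+|x_j|^2}\prod_{i=1}^jg^\#(x_i)\leq\frac{1+|u|^2}{1+|x_j|^2}\,\Lambda^j\min(1,|x_j-u|)\ .$$
Hence $|\Phi_j|\leq M_0(1+|u|^2)\Lambda^j$ for $j\leq n-1$, and $|\Phi_n|\leq(1+|u|^2)\Lambda^{n-1}$. As $u$ is bounded on $\Omega$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
By Lemma~\ref{lem:centres}, choose a sequence of parameters $a\to a_*$, with $a\neq a_*$, for which $u$ is periodic. The maps $f_a$ converge to the cubic map $f_{a_*}$, and their critical points are periodic by Proposition~\ref{prop:charpoly}. Along this sequence, $\rho_0$ is nonzero and tends to $0$.

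Put $r=2|\rho_0|/c$. On the circle $|\lambda|=r$, Lemma~\ref{lem:coefficients} gives $|\Phi_1\lambda|\geq2|\rho_0|$. Once $\Lambda r\leq1/2$, it also gives
$$|\Phi(\lambda)-\Phi_1\lambda|\leq|\rho_0|+2M\Lambda^2r^2\ ,$$
and the right side is less than $2|\rho_0|$ when $a$ is close enough to $a_*$. By Rouch\'e's theorem, $\Phi$ then has a root $\lambda$ with $|\lambda|<r$. This root is nonzero because $\Phi(0)=\rho_0\neq0$, and it is a Thurston eigenvalue of $f_a$ by Proposition~\ref{prop:charpoly}. Since $r\to0$, the theorem follows.
\end{proof}

\end{document}
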